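\documentclass[10pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\NE}{N_E\Gamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\nr}[1]{\left\Vert #1\right\Vert}
\newcommand{\innp}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1.}\ }
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\divg}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{High frequency limit of the Helmholtz equation\\ with undamped trapped trajectories}
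\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the semiclassical Helmholtz equation with long range refraction and absorption indices and a source concentrated on a submanifold. Its high frequency limit is known when all trapped trajectories are damped. We remove this assumption. Suppose that almost every emitted ray escapes or is absorbed, and satisfies the usual non-return condition. Then, whatever the set $K$ of undamped trapped trajectories, the solution has for most energies the semiclassical measure predicted by geometrical optics outside $K$. We also obtain convergence on $K$, in particular at all energies for almost every point source and a large class of hyperbolic trapped sets. An example shows that in general neither $K$ nor the exceptional energies can be included.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the results}

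This paper deals with the outgoing solution on $\R^n$ of the Helmholtz equation
\begin{equation}\label{helm}
(H_h-E_0-h\lambda)u_h=S_h,\qquad H_h=-h^2\Delta+V_1(x)-ihV_2(x),
\end{equation}
as the wavelength $h$ tends to $0$. The function $E_0-V_1$ describes the refraction, $V_2\geq0$ is the absorption index, and $\lambda$ is a bounded parameter with $\Im\lambda\geq0$. The source $S_h$ concentrates on a submanifold $\Gamma$. According to geometrical optics, the energy of $u_h$ should leave $\Gamma$ along the normal rays and follow the classical flow, while being damped by $V_2+\Im\lambda$.

J.-D. Benamou, F. Castella, T. Katsaounis and B. Perthame \cite{BCKP} formulated this prediction as a Liouville equation for the semiclassical measure of $u_h$, in the case of a point source. Their analysis was completed by F. Castella \cite{Ca} and extended to other sources in \cite{CPR,WZ,Fo}. J.-F. Bony \cite{Bo} gave a time-dependent proof for non-trapping potentials, assuming that almost no ray returns to the source. He also showed that a condition of this type is needed. J. Royer \cite{Ro2} then treated bounded submanifolds and variable absorption. He allowed trapped trajectories, provided that each of them meets the region $\{V_2>0\}$. See \cite{Ro3,Ro4} for absorption of variable sign and for unbounded sources.

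These results all rest on a resolvent estimate of size $O(h^{-1})$, and for $V_2\geq0$ Royer's damping condition is necessary and sufficient for this estimate \cite{Ro1}. A single undamped closed orbit destroys it, even if no ray from the source comes near this orbit. With a potential well the resolvent can be exponentially large. The question we address is whether geometrical optics remains valid in such media.

The closest results with undamped trapping concern other objects. S. Dyatlov and C. Guillarmou \cite{DG} found the microlocal limits of distorted plane waves, on average in energy and in direction, when the trapped set has measure zero. M. Ingremeau \cite{In1,In2} described individual plane waves for hyperbolic trapped sets, under a pressure condition or a resolvent bound. For arbitrary trapping, D. Lafontaine, E. Spence and J. Wunsch \cite{LSW} proved that the resolvent is polynomially bounded at most frequencies. This does not give a uniform bound for $u_h$. Our main theorem identifies the limit for a fixed source, with no assumption on the size of the trapped set or on the dynamics that it carries.\\

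We now describe the setting, which is that of \cite{Ro2}. The functions $V_1$ and $V_2\geq0$ are real and smooth, and for some $\rho>0$ they satisfy
\[
|\partial^\alpha V_j(x)|\leq C_\alpha\langle x\rangle^{-\rho-|\alpha|}.
\]
The case $V_2=0$ is allowed. We fix $E_0>0$ and set $p(x,\xi)=\xi^2+V_1(x)$ and $\Sigma=p^{-1}(E_0)$. The hamiltonian flow of $p$ is $\phi^t(w)=(\bar x(t,w),\bar\xi(t,w))$, and the damping factor is
\[
D(t,w)=\exp\Big(-2\int_0^tV_2(\bar x(\tau,w))\,d\tau\Big).
\]
Let $K_b$ be the union of the trajectories in $\Sigma$ which are bounded for $t\in\R$. The \emph{undamped trapped set} is the compact invariant set
\[
K=\{w\in K_b:\ V_2(\bar x(t,w))=0\text{ for all }t\in\R\}.
\]
The assumption of \cite{Ro2} is $K=\emptyset$.

Let $\Gamma$ be a submanifold of dimension $d\leq n-1$ with induced measure $\sigma$. Let $S$ be a Schwartz function and let $A\in C_0^\infty(\Gamma)$ be such that $V_1<E_0$ on $\supp A$. The source is
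\[
S_h(x)=h^{\frac{1-n-d}2}\int_\Gamma A(z)S\Big(\frac{x-z}h\Big)\,d\sigma(z).
\]
Rays are emitted from the compact set $\NE=\{(z,\xi)\in\Sigma:z\in\supp A,\ \xi\perp T_z\Gamma\}$, with intensity
\[
d\kappa=\pi(2\pi)^{d-n}|A(z)|^2|\hat S(\xi)|^2|\xi|^{-1}\,d\omega_z(\xi)\,d\sigma(z).
\]
Here $\hat S(\xi)=\int e^{-ix\cdot\xi}S(x)dx$, and $\omega_z$ is the surface measure of the sphere of radius $\sqrt{E_0-V_1(z)}$ in $(T_z\Gamma)^\perp$. For $\beta\geq0$, the measure predicted by geometrical optics is given by
\begin{equation}\label{mu}
\int q\,d\mu_\beta=\int_0^\infty\!\!\int_{\NE}q(\phi^t(w))\,e^{-2\beta t}D(t,w)\,d\kappa(w)\,dt.
\end{equation}
It is always a Radon measure on $\R^{2n}\setminus K$ (Lemma \ref{lem-radon}), and it solves there the Liouville equation $(H_p+2\beta+2V_2)\mu_\beta=\kappa$.

Our two assumptions only involve the emitted rays. The first is the non-return condition of \cite{Bo,Ro2}:
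\begin{equation}\label{NR}
\kappa\big(\{w\in\NE:\ \phi^t(w)\in\NE\text{ for some }t>0\}\big)=0.
\end{equation}
The second is that, for a fixed large $R$,
\begin{equation}\label{ESC}
m(t):=\int_{\NE}\one_{\{|\bar x(t,w)|\leq R\}}D(t,w)\,d\kappa(w)\xrightarrow[t\to+\infty]{}0.
\end{equation}
In other words, $\kappa$-almost every ray goes to infinity or is totally absorbed.

We fix $s$ with $1<2s<1+\min(\rho,1)$ and write $\nr{u}_{\pm s}=\nr{\langle x\rangle^{\pm s}u}_{L^2}$ for the norm of $L^{2,\pm s}$. The ball $\{|x|<r\}$ is denoted by $B_r$, and $\Op$ is the semiclassical Weyl quantization. For $\Im\lambda>0$ we set
\[
\Rc(\lambda)=h(H_h-E_0-h\lambda)^{-1},\quad u_h(\lambda)=h^{-1}\Rc(\lambda)S_h,\quad M_h(\lambda)=1+\nr{\Rc(\lambda)}_{L^{2,s}\to L^{2,-s}}.
\]
For real $\lambda$, the outgoing solution $u_h(\lambda)$ is the limit of $u_h(\lambda+i\beta)$ in $L^{2,-s}$ as $\beta\to0^+$ (for fixed $h$ this limit exists regardless of trapping, see \cite{IS} and \cite[\S6]{Ro3}), and $M_h(\lambda)$ is the lower limit of $M_h(\lambda+i\beta)$. Given a family $\lambda_h\to\lambda$ with $\Im\lambda_h\geq0$, the expected conclusion is
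\begin{equation}\label{conv}
\innp{\Op(q)u_h(\lambda_h)}{u_h(\lambda_h)}\xrightarrow[h\to0]{}\int q\,d\mu_{\Im\lambda}.
\end{equation}

Here is our main result.

\begin{theorem}\label{th1}
Assume \eqref{NR} and \eqref{ESC}, and let $q\in C_0^\infty(\R^{2n}\setminus K)$.
\begin{enumerate}[(i)]
\item For all $L,\e>0$, the Lebesgue measure of the set of $\alpha\in[-L,L]$ such that
\[
\sup_{0\leq\beta\leq L}\Big|\innp{\Op(q)u_h(\alpha+i\beta)}{u_h(\alpha+i\beta)}-\int q\,d\mu_\beta\Big|>\e
\]
tends to $0$ with $h$.
\item If moreover $\NE\cap K=\emptyset$, then \eqref{conv} holds whenever $M_h(\lambda_h)$ is bounded by a power of $h^{-1}$. For any $N$, this is the case if $\Im\lambda_h\geq h^N$, or if $\Re\lambda_h$ avoids a certain set of measure $O(h^N)$.
\end{enumerate}
\end{theorem}

Thus geometrical optics holds outside $K$ at most energies of a window of size $h$. When $K=\emptyset$, condition \eqref{ESC} is automatic and $M_h=O(1)$, so we recover the convergence proved in \cite{Ro2}.

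The next two theorems give convergence in the whole phase space.

\begin{theorem}\label{th2}
Assume \eqref{NR} and $m(t)=O(e^{-\gamma t})$ for some $\gamma>0$. Then $\mu_0$ is a Radon measure on $\R^{2n}$, and there exists $\delta>0$ such that \eqref{conv} holds for all $q\in C_0^\infty(\R^{2n})$ whenever $M_h(\lambda_h)=O(h^{-\delta})$.
\end{theorem}

For a point source in general position, no assumption on the emitted rays is needed. When $dp\neq0$ on $\Sigma$ we denote by $\ell=\delta(p-E_0)\,dx\,d\xi$ the Liouville measure.

\begin{theorem}\label{th3}
Let $n\geq2$, $\Gamma=\{y\}$ and $A=1$. Assume that $dp\neq0$ on $\Sigma$ and $\ell(K_b)=0$. Then \eqref{NR} and \eqref{ESC} hold for almost every $y\in\{V_1<E_0\}$. Moreover we have the following for all $q\in C_0^\infty(\R^{2n})$.
\begin{enumerate}[(i)]
\item Let $Y\subset\{V_1<E_0\}$ be a compact set which does not meet the projection of $K$. Then $\innp{\Op(q)u_h(\lambda)}{u_h(\lambda)}$ converges to $\int q\,d\mu_0$ in measure, as a function of $(y,\lambda)\in Y\times[-L,L]$.
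\item Suppose that $V_1\in C_0^\infty(\R^n)$ and that the flow is hyperbolic on $K_b$. Suppose also that the pressure condition of \cite{NZ1} holds, or that $n=2$ and $K_b$ is topologically one-dimensional. Then, for almost every $y\in\{V_1<E_0\}$, \eqref{conv} holds for every convergent family of real $\lambda_h$.
\end{enumerate}
\end{theorem}

We do not know whether (ii) holds for all hyperbolic trapped sets when $n\geq3$. The missing ingredient is a resolvent estimate, which is related to \cite[Conjecture 3]{Zw2}.

Our last result shows that the restrictions in Theorem \ref{th1} cannot be removed.

\begin{theorem}\label{th4}
\begin{enumerate}[(i)]
\item Assume that $V_2=0$ and $\NE\cap K=\emptyset$. If the conclusion of Theorem \ref{th1}(i) holds for all $q\in C_0^\infty(\R^{2n}\setminus K)$, then \eqref{ESC} holds.
\item There exist $V_1\in C_0^\infty(\R^3)$, $E_0>0$ and a point source for which, with $V_2=0$, condition \eqref{NR} holds and $m(t)$ decays exponentially, but for small $h$:
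\begin{enumerate}[(a)]
\item $\nr{u_h(\lambda)}_{L^2(B_R)}^2\geq ch^{-2/3}$ for all $\lambda\in[-L,L]$;
\item for any $N$ there is a real $\lambda_h=O(h)$ such that $\nr{u_h(\lambda_h)}_{L^2(B_{R+3}\setminus B_R)}\geq h^{-N}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

In this example $\mu_0$ is a Radon measure on $\R^{2n}$. Nevertheless the local energy blows up at every frequency, and at some frequencies it blows up far from $K$.

As in \cite{Bo,Ro2}, we write $u_h$ as a time integral of the propagator and cut this integral at a large time $T$. The remainder is essentially $\Rc(\lambda)g$, where $g$ is the part of the wave which is still in a fixed ball at time $T$. By \eqref{ESC} this part is small. It does not tend to $0$ with $h$, however, so the norm of the resolvent is of no use. We work instead with the power $\Im\innp{\Rc(\lambda)g}{g}$ emitted by $g$. This single number controls $\Rc(\lambda)g$ everywhere outside $K$, and its integral with respect to $\Re\lambda$ is at most $\pi\nr g^2$ whatever the trapping. The first fact is a dissipative variant of the estimates away from the trapped set of N. Burq \cite{Bu1}, F. Cardoso and G. Vodev \cite{CV}, and K. Datchev and A. Vasy \cite{DV}. The second is the starting point of T. Kato's theory of smooth operators \cite{Ka}. For Theorems \ref{th2} and \ref{th3} we adapt the propagation up to logarithmic times of \cite{DG,In2} and the Hilbert--Schmidt averaging of \cite{DG}.\\

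Section \ref{sec-prel} collects the tools. In Section \ref{sec-gamma} we study the source, and in Section \ref{sec-finite} the contribution of bounded times. These two sections recover the finite time analysis of \cite{Ro2} by a shorter route, with the uniformity that we need. Theorem \ref{th1} is proved in Section \ref{sec-out}, Theorems \ref{th2} and \ref{th3} in Section \ref{sec-on}, and Theorem \ref{th4} in Section \ref{sec-opt}. The proof of the estimate by the emitted power is left to Section \ref{sec-power}.

\section{Preliminary results}\label{sec-prel}

\subsection{Classical trajectories}

We take $R$ so large that $\supp A\subset B_{R/2}$ and that, by cutting off $V_1$ near $B_{R/4}$, we obtain a smooth potential $V_1'$ with
\[
V_1'=V_1\ \text{ outside }B_{R/2},\qquad 2(E_0-V_1')-x\cdot\nabla V_1'\geq E_0\ \text{ on }\R^n.
\]
Section \ref{sec-power} imposes one more lower bound on $R$, which depends only on $V_1$, $E_0$ and $s$. On $\Sigma$ we have
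\begin{equation}\label{convex}
\partial_t^2|\bar x(t,w)|^2\geq4E_0\quad\text{as long as }|\bar x(t,w)|\geq R/2.
\end{equation}
Hence $K_b\subset\{|x|\leq R/2\}$. For $r\geq R$, a trajectory of $\Sigma$ which leaves $\bar B_r$ stays afterwards in the outgoing region
\[
\Oc_r=\{(x,\xi):|x|>r,\ x\cdot\xi>0\}.
\]
In particular $m$ is non-increasing, and if $R$ is replaced by $r$ in \eqref{ESC} we get a function bounded by $m(t-t_r)$ for some $t_r\geq0$. Here $m(t)=m(0)$ for $t<0$.

\begin{lemma}\label{lem-radon}
If $Q\subset\R^{2n}\setminus K$ is compact, then $\int_0^\infty\one_Q(\phi^t(w))D(t,w)\,dt$ is bounded uniformly in $w\in\Sigma$. In particular $\mu_0(Q)<\infty$.
\end{lemma}

\begin{proof}
The trajectory of a point of $Q\cap\Sigma$ meets $\{V_2>0\}$ or $\{|x|>R\}$. By compactness there are $C$, $r$ and finitely many times $\tau_j\in\R$ such that
\[
\one_Q\leq C\sum_j\big(V_2+\one_{\{R\leq|x|\leq r\}}\big)\circ\phi^{\tau_j}\quad\text{on }\Sigma.
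\]
We have $D(t,w)\leq CD(t+\tau_j,w)$ for $t\geq|\tau_j|$, and $\int_0^\infty V_2(\bar x(t,w))D(t,w)\,dt\leq\frac12$. Finally the time spent in $\{R\leq|x|\leq r\}$ is bounded, by \eqref{convex}.
\end{proof}

\subsection{Propagation}

We use the semiclassical calculus as presented in \cite{Zw1} and \cite[Appendix E]{DZ}. A family of functions is \emph{negligible} if it is $O(h^\infty)$ in the Schwartz space. Let $P_h=-h^2\Delta+V_1$ and
\[
U(t)=e^{-\frac{it}h(H_h-E_0)},\qquad U_1(t)=e^{-\frac{it}h(P_h-E_0)}.
\]
For $t\geq0$ the operator $U(t)$ is a contraction, and for $\Im\lambda>0$ and $T\geq0$ we have
\begin{equation}\label{duh}
\Rc(\lambda)=i\int_0^\infty e^{it\lambda}U(t)\,dt=i\int_0^Te^{it\lambda}U(t)\,dt+e^{iT\lambda}U(T)\Rc(\lambda).
\end{equation}
For bounded $t$, Egorov's theorem holds for $U_1(t)$ in the class of symbols with bounded derivatives, and
\begin{equation}\label{egorov}
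U(t)=U_1(t)\Op(d_t),\qquad d_t=D(t,\cdot)^{1/2}+O(h),
\end{equation}
with $d_t$ in this class (see \cite{Ro1} and \cite[\S2.1]{Ro2}). Moreover $U(t)$ is bounded for the norms $\nr{\langle x\rangle^ku}+\nr{\langle hD\rangle^ku}$, uniformly in $h$. By interpolation, the $O(h^\infty)$ remainders obtained for compactly microlocalized functions are therefore negligible.

We also need the elliptic and propagation estimates \cite[Theorems E.33 and E.47]{DZ}. Let $q,a,a_1$ be symbols of order $0$, compactly supported in $x$. Assume that each point of $\Sigma\cap\supp q$ is joined to $\{a\neq0\}$ by an arc of trajectory, and that $a_1$ is elliptic on these arcs and on $\supp q$. If $\lambda$ is bounded and $(H_h-E_0-h\lambda)v=hf$, then
\begin{equation}\label{propag}
\nr{\Op(q)v}\leq C\nr{\Op(a)v}+C\nr{\Op(a_1)f}+O(h^\infty)\nr v_{-s}.
\end{equation}
Both time directions are allowed, since the principal symbol of $H_h$ is real.

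\subsection{The resolvent and the emitted power}

From now on $L>0$ is fixed, $h$ is small and
\[
\Omega=\{\lambda:\ |\Re\lambda|\leq L,\ 0<\Im\lambda\leq L\}.
\]
All estimates are uniform in $\lambda\in\Omega$. The power emitted by $f\in L^2$ is
\begin{equation}\label{power}
\Pc_\lambda(f)=\Im\innp{\Rc(\lambda)f}f=\int(V_2+\Im\lambda)|\Rc(\lambda)f|^2\,dx.
\end{equation}
It is a non-negative quadratic form in $f$. The following proposition is proved in Section \ref{sec-power}.

\begin{proposition}\label{prop-key}
Let $q\in C_0^\infty(\R^{2n}\setminus K)$. For $f\in L^{2,s}$ and $v=\Rc(\lambda)f$ we have
\begin{align}
\nr{\one_{\{|x|\geq R+1\}}v}_{-s}^2&\leq C\big(\Pc_\lambda(f)+\nr f_s^2+h^2\nr v^2_{L^2(B_{R+1}\setminus B_R)}\big),\label{ext}\\
\nr{\Op(q)v}^2&\leq C\big(\Pc_\lambda(f)+\nr f_s^2\big)+O(h^\infty)\nr v_{-s}^2.\label{key}
\end{align}
\end{proposition}

For a function $G$ on $\Omega$ and $\alpha\in[-L,L]$ we write $G^\sharp(\alpha)=\sup_{0<\beta\leq L}|G(\alpha+i\beta)|$.

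\begin{lemma}\label{lem-weak}
\begin{enumerate}[(i)]
\item Let $g:\mathbb{C}\to L^2$ be entire, with $\nr{g(\zeta)}^2\leq\eta$ for $|\zeta|=2L$. Then $G(\lambda)=\Pc_\lambda(g(\lambda))$ satisfies, for $0<\beta\leq L$ and $t>0$,
\[
\int_{-L}^LG(\alpha+i\beta)\,d\alpha\leq C\int_{|\zeta|=2L}\nr{g(\zeta)}^2|d\zeta|,\qquad|\{G^\sharp>t\}|\leq\frac{C\eta}t.
\]
\item If $\nr f,\nr{f'}\leq1$, then $G(\lambda)=\innp{\Rc(\lambda)f}{f'}$ satisfies $|\{G^\sharp>t\}|\leq C/t$.
\end{enumerate}
The constants depend only on $L$.
\end{lemma}

\begin{proof}
A non-negative harmonic function on the upper half-plane which is bounded by $c/\Im\lambda$ is the Poisson integral of a measure of mass at most $\pi c$. Its integral on a horizontal line is thus at most $\pi c$. By the Hardy--Littlewood theorem, its vertical maximal function exceeds $t$ on a set of measure at most $Cc/t$. Note also that $\nr{\Rc(\lambda)}\leq1/\Im\lambda$.

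(i) Since $\Pc_\lambda^{1/2}$ is a seminorm, Cauchy's formula gives $G(\lambda)\leq C\int_{|\zeta|=2L}\Pc_\lambda(g(\zeta))|d\zeta|$ on $\Omega$. The right-hand side is a harmonic function of the above type.

(ii) By polarization we may assume $f'=f$, so that $\Im G\geq0$. The harmonic function
\[
\Re\frac G{G+it}=\frac{|G|^2+t\Im G}{|G|^2+2t\Im G+t^2}
\]
is non-negative, bounded by $1/(t\Im\lambda)$, and at least $\frac12$ where $|G|\geq t$.
\end{proof}

We deduce a version of the result of \cite{LSW} for long range dissipative operators. The exponent is unimportant here.

\begin{proposition}\label{prop-poly}
Let $N\geq1$. There is a set $Z_h\subset[-L,L]$ of measure $O(h^N)$ such that $M_h(\lambda)\leq Ch^{-3n-N}$ for all $\lambda\in\Omega$ with $\Re\lambda\notin Z_h$.
\end{proposition}

\begin{proof}
Let $\chi\in C_0^\infty(\R^n,[0,1])$ be equal to $1$ on $B_{R+2}$, and let $v=\Rc(\lambda)f$. Since $\Pc_\lambda(f)\leq\nr v_{-s}\nr f_s$, estimate \eqref{ext} gives
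\begin{equation}\label{loc}
\nr v_{-s}\leq C\nr{\chi v}+C\nr f_s.
\end{equation}
The equation gives $\nr{h\nabla(\chi v)}\leq C(\nr v_{-s}+\nr f_s)$. On a cube containing $\supp\chi$ in its interior, let $\Pi$ be the projection on the Fourier modes of frequency at most $C_0/h$. Its rank is $J=O(h^{-n})$. We have $\nr{(1-\Pi)\chi v}\leq C_0^{-1}\nr{h\nabla(\chi v)}$, so for large $C_0$ we can replace $\chi$ by $\Pi\chi$ in \eqref{loc}.

The operators $\Rc(\lambda)$ and $\Pi$ are equal to their transposes. Using this form of \eqref{loc} twice, we get
\[
M_h(\lambda)\leq C+C\nr{\Pi\chi\Rc(\lambda)\langle x\rangle^{-s}}=C+C\nr{\langle x\rangle^{-s}\Rc(\lambda)\chi\Pi}\leq C+C\nr{\Pi\chi\Rc(\lambda)\chi\Pi}.
\]
By Lemma \ref{lem-weak}(ii), the $J^2$ entries of the last matrix are bounded by $t$ when $\Re\lambda$ is outside a set of measure $CJ^2/t$. Its norm is then at most $Jt$. We take $t=h^{-2n-N}$.
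\end{proof}

Finally, a wave which has left a large ball does not come back.

\begin{lemma}\label{lem-out}
Let $r\geq R$ and $b\in C_0^\infty(\R^{2n})$. If $\supp b\subset\Oc_r$, then
\[
\nr{\one_{B_r}\Rc(\lambda)\Op(b)}=O(h^\infty)M_h(\lambda).
\]
If $\supp b\cap\Sigma=\emptyset$, this norm is $O(h)+O(h^\infty)M_h(\lambda)$.
\end{lemma}

\begin{proof}
The second statement follows from the elliptic parametrix. For the first, let $\Rc'$ be the analogue of $\Rc(\lambda)$ with $V_1'$ in place of $V_1$. The energy $E_0$ is non-trapping for $V_1'$, so $\Rc'$ is uniformly bounded from $L^{2,s}$ to $L^{2,-s}$ by \cite{Ro1}. We can also apply the incoming estimate \cite[Theorem 6.1]{Ro2}. It states that for each $N$ there is $R_N$ such that $\Op(a)\Rc'\Op(b)=O(h^N)$ for all $a\in C_0^\infty$ supported in
\[
\{|x|>R_N,\ |\xi|>\sqrt{E_0}/2,\ x\cdot\xi<-|x||\xi|/2\}.
\]
For the potential $V_1'$, a trajectory of energy $E_0$ which starts near $\bar B_r$ reaches this region in the past without meeting $\supp b$. Hence $\one_{B_r}\Rc'\Op(b)=O(h^\infty)$ by \eqref{propag}. We conclude with the identity $\Rc(\lambda)=\Rc'+h^{-1}\Rc(\lambda)(V_1'-V_1)\Rc'$.
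\end{proof}

\section{Near the source}\label{sec-gamma}

We recall two elementary facts from \cite[\S2.3]{Ro2}. First, $S_h=O(\sqrt h)$ in every weighted $L^2$ space. Second, $S_h$ is negligible away from $\supp A$, and $\Op(q)S_h$ is negligible if $q\in C_0^\infty$ is supported outside the conormal bundle of $\Gamma$ over $\supp A$. For $E$ close to $E_0$, let $\kappa_E$ be defined like $\kappa$ with $E$ in place of $E_0$.

\begin{lemma}\label{lem-sp}
There exist $\tau_0>0$ and a neighborhood $I$ of $E_0$ with the following property. Let $b_t(x,\xi)$ be bounded with all its derivatives in $(t,x,\xi)$, and compactly supported in $|t|<\tau_0$. Then, uniformly in $E\in I$,
\[
h^{-2}\int\innp{\Op(b_t)e^{-\frac{it}h(P_h-E)}S_h}{S_h}dt=\int b_0\,d\kappa_E+O(h).
\]
The remainder is controlled by a fixed number of derivatives of $b$.
\end{lemma}

\begin{proof}
\step1 The part of $b$ where $x$ is away from $\supp A$ does not contribute. Neither does the part where $p-E$ is elliptic, by integrations by parts in $t$. So we may assume that $b_t$ is supported in a fixed compact neighborhood of $\NE$ on which $|\xi|\geq c>0$. For small $\tau_0$, the WKB construction \cite[Chapter 10]{Zw1} then represents $\Op(b_t)e^{-itP_h/h}$, up to any power of $h$, by the kernel
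\[
(2\pi h)^{-n}\int e^{\frac ih(\varphi(t,x,\xi)-x'\cdot\xi)}a(t,x,\xi;h)\,d\xi,\qquad\varphi=x\cdot\xi-tp(x,\xi)+O(t^2).
\]
The amplitude $a$ is compactly supported in $\{|\xi|\geq c/2\}$, and $a|_{t=0}=b_0+O(h)$.

We insert the definition of $S_h$ twice and set $x=z+hy$, $x'=z'+hy'$. The quantity to be computed becomes
\begin{equation}\label{osc}
(2\pi)^{-n}h^{-1-d}\int e^{\frac ih\Phi}\,\tilde a(t,z,\xi;h)\hat S(\xi)A(z')\overline{A(z)}\,dt\,d\xi\,d\sigma(z')\,d\sigma(z),
\end{equation}
where $\Phi=\varphi(t,z,\xi)-z'\cdot\xi+tE$ and
\[
\tilde a=\int e^{\frac ih(\varphi(t,z+hy,\xi)-\varphi(t,z,\xi))}a(t,z+hy,\xi;h)\overline{S(y)}\,dy=a\,\overline{\hat S(\partial_x\varphi)}+O(h).
\]
Since $S$ is a Schwartz function, this expansion holds with all derivatives.

\step2 Fix $z$. At a critical point of $\Phi$ in $(t,z',\xi)$ we have $\xi\perp T_{z'}\Gamma$ and $z-z'=2t\xi+O(t^2)$. The first relation gives $(z-z')\cdot\xi=O(|z-z'|^2)$, so the second gives $2t|\xi|^2=O(t^2)$. For small $\tau_0$ this forces $t=0$. Then $z'=z$ and $p(z,\xi)=E$.

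Write $\xi=\xi^\parallel+\xi^\perp$ with $\xi^\parallel\in T_z\Gamma$. The $2d+2$ variables $(t,z';|\xi^\perp|,\xi^\parallel)$ are transverse to the critical sphere. As $\Phi$ vanishes when $t=0$ and $z'=z$, its Hessian in these variables is
\[
\begin{pmatrix}*&B\\{}^tB&0\end{pmatrix},\qquad B=\begin{pmatrix}-2|\xi|&0\\0&-I_d\end{pmatrix}.
\]
The signature is $0$, so stationary phase produces the factor $(2\pi h)^{1+d}/(2|\xi|)$. With \eqref{osc} this is the announced formula.
\end{proof}

For $\psi\in C_0^\infty([0,\infty))$ we set
\[
F_h(\psi)=\frac1h\int_0^\infty\psi(t)U(t)S_h\,dt.
\]

\begin{proposition}\label{prop-small}
If $\psi$ is supported in $[0,\tau]$ with $\tau\leq T$, then $\nr{F_h(\psi)}\leq C_T(\tau+h)^{1/2}\nr{\psi'}_{L^1}$.
\end{proposition}

\begin{proof}
Let $\varrho_h$ be the spectral measure of $P_h$ associated with $S_h$. Its mass is $O(h)$. Choose a non-negative Schwartz function which is at least $1$ on $[0,1]$ and whose Fourier transform is supported in $(-\tau_0,\tau_0)$. Lemma \ref{lem-sp}, applied to this Fourier transform, shows that $\varrho_h([E,E+h])\leq Ch^2$ for $E\in I$. Hence, for $0\leq t\leq T$,
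\[
\Big\Vert\frac1h\int_0^tU_1(t')S_h\,dt'\Big\Vert^2\leq\frac1{h^2}\int\min\Big(t,\frac{2h}{|E-E_0|}\Big)^2d\varrho_h(E)\leq C_T(t+h).
\]
The same bound holds for $U$, because Duhamel's formula gives
\[
\int_0^tU(t')\,dt'=\int_0^tU_1(t')\,dt'-\int_0^tU(t'')V_2\int_0^{t-t''}U_1(t')\,dt'\,dt''.
\]
It remains to write $F_h(\psi)=-h^{-1}\int_0^\infty\psi'(t)\int_0^tU(t')S_h\,dt'\,dt$.
\end{proof}

\section{Contribution of finite times}\label{sec-finite}

\begin{proposition}\label{prop-finite}
Let $q\in C_0^\infty(\R^{2n})$ and $\psi_1,\psi_2\in C_0^\infty((0,\infty))$.
\begin{enumerate}[(i)]
\item If $b\in C_0^\infty$ equals $1$ near $\NE$, replacing $S_h$ by $\Op(b)S_h$ changes $F_h(\psi_1)$ by a negligible term. If $a\in C_0^\infty$ equals $1$ near $\bigcup_{t\in\supp\psi_1}\phi^t(\NE)$, then $(1-\Op(a))F_h(\psi_1)$ is negligible.
\item If $\psi_1$ and $\psi_2$ are supported in the same open interval of length $\tau_0$, then
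\begin{equation}\label{pair}
\innp{\Op(q)F_h(\psi_1)}{F_h(\psi_2)}\to\int_0^\infty\!\!\int\psi_1(t)\overline{\psi_2(t)}\,q(\phi^t(w))D(t,w)\,d\kappa(w)\,dt.
\end{equation}
The error is $O(h\nr q_{C^k})$, where $k$ depends only on $n$.
\item Under \eqref{NR}, the limit \eqref{pair} holds for all $\psi_1,\psi_2\in C_0^\infty([0,\infty))$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The function $(1-\Op(b))S_h$ is microlocally negligible near $\Sigma$. By ellipticity it equals $(H_h-E_0)^Ne_N$ plus a negligible term, with $e_N=O(1)$ in $L^2$. Then $N$ integrations by parts in $t$ show that its contribution is $O(h^{N-1})$. The second statement follows from the first and Egorov's theorem.

(ii) By \eqref{egorov} and Egorov's theorem we can write
\[
U(t')^*\Op(q)U(t)=\Op(b_{t',t-t'})U_1(t-t'),\qquad b_{t',0}=(q\circ\phi^{t'})D(t',\cdot)+O(h).
\]
For each $t'$ we apply Lemma \ref{lem-sp} in the variable $t-t'$.

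(iii) By Proposition \ref{prop-small}, cutting off the times $t\leq\tau$ changes $F_h(\psi_j)$ by $O(\sqrt{\tau+h})$. So we may assume that $\psi_1$ and $\psi_2$ vanish near $0$. By a partition of unity, we may also assume that their supports have diameter less than $\tau_0/2$. If these supports meet, we use (ii).

Suppose that they are disjoint. By (ii), the bounded family $F_h(\psi_j)$ has a semiclassical measure. By \eqref{NR}, this measure is carried by the set of points $\phi^t(w)$ where $t\in\supp\psi_j$ and $w\in\NE$ never returns to $\NE$. These two sets are disjoint, since $\phi^t(w)=\phi^{t'}(w')$ with $t>t'$ means that $w$ returns. The two measures are thus mutually singular, which implies that the left-hand side of \eqref{pair} tends to $0$ (see \cite{Ge}).
\end{proof}

We fix $\theta\in C^\infty(\R,[0,1])$ with $\supp\theta'\subset(0,\tau_0)$, $\theta(0)=1$ and $\theta(\tau_0)=0$. For $T\geq0$ and $\lambda\in\mathbb{C}$ we set
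\[
u_h^T(\lambda)=iF_h\big(\theta(t-T)e^{it\lambda}\big),\qquad f_h(\lambda)=-F_h\big(\theta'(t)e^{it\lambda}\big).
\]
These are entire functions of $\lambda$. By Proposition \ref{prop-small} they are bounded in $L^2$ and Lipschitz in $\lambda$ on compact sets, uniformly in $h$. Under \eqref{NR} we therefore have, uniformly in $\lambda\in\Omega$,
\begin{equation}\label{muT}
\innp{\Op(q)u_h^T(\lambda)}{u_h^T(\lambda)}\xrightarrow[h\to0]{}\int q\,d\mu^T_{\Im\lambda},
\end{equation}
where $\mu^T_\beta$ is defined by inserting the factor $\theta(t-T)^2$ in \eqref{mu}. Finally, from \eqref{duh} and the identity $1-\theta(t-T)=-\int\theta'(\tau)\one_{\{t\geq T+\tau\}}d\tau$ we get
\begin{equation}\label{rest}
u_h(\lambda)-u_h^T(\lambda)=e^{iT\lambda}\Rc(\lambda)U(T)f_h(\lambda),\qquad\lambda\in\Omega.
\end{equation}

\section{Convergence outside the trapped set}\label{sec-out}

\subsection{Contribution of large times}\label{sec-large}

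Let $q,\tilde q\in C_0^\infty(\R^{2n})$, with $\tilde q$ real and equal to $1$ near $\supp q$. Assume that $\int\tilde q^2d\mu_0<\infty$, and choose $r\geq R$ such that $\supp\tilde q\subset\{|x|<r\}$. We introduce the contraction
\[
\Theta=\chi(x)\chi_1(hD),\qquad c(x,\xi)=\chi(x)\chi_1(\xi),
\]
where $\chi,\chi_1\in C_0^\infty(\R^n,[0,1])$. The function $\chi$ equals $1$ near $\bar B_{r+1}$ and is supported in $\{|x|^2<(r+1)^2+2E_0\}$. The function $\chi_1$ equals $1$ near $\{\xi^2\leq E_0+\nr{V_1}_\infty\}$. The part of the wave which has not left at time $T$ is
\[
g_h^T(\lambda)=\Theta U(T)f_h(\lambda).
\]
We set $\Delta_h^T(\lambda)=\nr{\Op(\tilde q)\Rc(\lambda)g_h^T(\lambda)}$. In what follows the constants $C$ do not depend on $T$, whereas the terms $o(1)$ refer to the limit $h\to0$ with $T$ fixed.

\begin{proposition}\label{prop-large}
We have
\begin{equation}\label{gsmall}
\sup_{|\zeta|\leq2L}\nr{g_h^T(\zeta)}_s^2\leq Cm(T-C)+o(1).
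\end{equation}
Assume \eqref{NR} and fix $N$. Then, uniformly for $\lambda\in\Omega$ such that $M_h(\lambda)\leq h^{-N}$,
\begin{equation}\label{compare}
\Big|\innp{\Op(q)u_h(\lambda)}{u_h(\lambda)}-\int q\,d\mu_{\Im\lambda}\Big|\leq C\Delta_h^T(\lambda)\big(1+\Delta_h^T(\lambda)\big)+\e_T+o(1),
\end{equation}
where $\e_T\to0$ as $T\to\infty$.
\end{proposition}

\begin{proof}
We have $U(T)f_h(\zeta)=F_h(\psi)$ with $\psi(t)=-\theta'(t-T)e^{i(t-T)\zeta}$. This function is supported in $(T,T+\tau_0)$ and bounded independently of $T$. Hence \eqref{gsmall} follows from Proposition \ref{prop-finite}(ii) applied to $c^2$.

A ray issued from $\NE$ can only meet $\supp(1-c)$ in $\Oc_r$. By Proposition \ref{prop-finite}(i) and Lemma \ref{lem-out}, the contribution of $(1-\Theta)U(T)f_h(\lambda)$ to \eqref{rest} is therefore $O(h^\infty)$ in $L^2(B_r)$. All the terms are polynomially bounded in $L^{2,-s}$, so
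\[
\nr{\Op(\tilde q)(u_h-u_h^T)}\leq\Delta_h^T+O(h^\infty).
\]
For the same reason we may replace $\Op(q)$ by $\Op(\tilde q)\Op(q)\Op(\tilde q)$ in \eqref{compare}. By \eqref{muT} we have $\nr{\Op(\tilde q)u_h^T}^2\leq\int\tilde q^2d\mu_0+o(1)$. Using \eqref{muT} once more, we obtain \eqref{compare} with $\e_T=\int|q|\,d(\mu_0-\mu_0^T)$.
\end{proof}

To prove \eqref{conv} we may always assume that $\Im\lambda_h>0$. Indeed a real $\lambda_h$ can be replaced by $\lambda_h+i\beta_h$, where $\beta_h\leq h$ is chosen so that $M_h$ is at most doubled and $u_h$ changes by at most $e^{-1/h}$ in $L^{2,-s}$.

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{th1}]
We choose $\tilde q$ supported outside $K$. This is allowed by Lemma \ref{lem-radon}.

\step1 Let $Z_h$ be given by Proposition \ref{prop-poly} with $N=1$. For $\lambda\in\Omega$ with $\Re\lambda\notin Z_h$, estimates \eqref{key} and \eqref{gsmall} give
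\[
\Delta_h^T(\lambda)^2\leq C\Pc_\lambda\big(g_h^T(\lambda)\big)+Cm(T-C)+o(1).
\]
Given $\e>0$, we can thus find $\e'>0$ with the following property. If $T$ is large, $h$ is small, $\Re\lambda\notin Z_h$ and $\Pc_\lambda(g_h^T(\lambda))\leq\e'$, then the right-hand side of \eqref{compare} is at most $\e$. By Lemma \ref{lem-weak}(i), the set considered in (i) has measure at most
\[
|Z_h|+\frac{Cm(T-C)+o(1)}{\e'},
\]
the value $\beta=0$ being included by continuity. We let $h\to0$ and then $T\to\infty$. By \eqref{ESC} this proves (i).

\step2 Assume that $\NE\cap K=\emptyset$ and that $M_h(\lambda_h)$ is polynomially bounded. Since $K$ is invariant, we can also require $\tilde q=1$ near $\Lambda_0=\bigcup_{0\leq t\leq\tau_0}\phi^t(\NE)$. Let $g=g_h^T(\lambda_h)$ and $v=\Rc(\lambda_h)g$. By \eqref{duh},
\[
\Pc_{\lambda_h}(g)\leq\int_0^T|\innp{U(t)g}g|\,dt+|\innp v{U(T)^*g}|.
\]
The operator $U(T)^*\Theta U(T)$ is pseudodifferential, so $U(T)^*g$ is microlocalized on $\Lambda_0$. The last term is therefore at most $\Delta_h^T\nr g+O(h^\infty)$.

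By Egorov's theorem, $\innp{U(t)g}g=\innp{\Op(a_t)U(T+t)f_h}{U(T)f_h}+O(h)$ for some $a_t\in C_0^\infty$. When $t>\tau_0$ this tends to $0$ by Proposition \ref{prop-finite}(iii). By dominated convergence the integral is at most $\tau_0\nr g^2+o(1)$. Now \eqref{key} gives
\[
(\Delta_h^T)^2\leq C\Delta_h^T\nr g_s+C\nr g_s^2+o(1).
\]
Hence $(\Delta_h^T)^2\leq Cm(T-C)+o(1)$, and \eqref{conv} follows from \eqref{compare}. The last sentence of (ii) follows from Proposition \ref{prop-poly} and the bound $\nr{\Rc(\lambda)}\leq1/\Im\lambda$.
\end{proof}

\section{Convergence on the trapped set}\label{sec-on}

\subsection{Exponential escape}

\begin{proof}[Proof of Theorem \ref{th2}]
We have $\mu_0(\{|x|\leq r\})\leq\int_0^\infty m(t-t_r)\,dt<\infty$. So Section \ref{sec-large} applies to any $q$, and we only have to estimate $\Delta_h^T(\lambda_h)$. We write $\Rc=\Rc(\lambda_h)$ and define
\[
g_0=g_h^T(\lambda_h),\qquad g_{j+1}=\Theta U(1)g_j.
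\]

\step1 We have $\nr{g_j}^2=\innp{A_jU(T)f_h}{U(T)f_h}$, where
\[
A_0=\Theta^*\Theta,\qquad A_{j+1}=\Theta^*U(1)^*A_jU(1)\Theta.
\]
Let $a_j=D(j,\cdot)\prod_{l=0}^jc^2\circ\phi^l$. The derivatives of the flow grow at most exponentially in time, uniformly on $\R^{2n}$, and $0\leq c\leq1$. So for fixed $k$ we have $\nr{a_j}_{C^k}\leq Ce^{C_1j}$, where $C_1>0$ does not depend on $r$. Since $U(1)\Theta$ is a contraction, Egorov's theorem for time $1$ gives by induction $A_j=\Op(a_j)+O(he^{C_1j})$, if $k$ is large enough in terms of $n$. Proposition \ref{prop-finite}(ii) then yields
\begin{equation}\label{gj}
\nr{g_j}^2\leq Ce^{-\gamma(T+j)}+C_The^{C_1j}.
\end{equation}

\step2 Let $w\in\Sigma\cap\supp c$ be such that $\phi^1(w)\in\supp(1-c)$. Then $\phi^1(w)\in\Oc_r$. Otherwise \eqref{convex}, used backward from time $1$, would give $|\bar x(0,w)|^2\geq(r+1)^2+2E_0$. Hence the range of $(1-\Theta)U(1)\Theta$ is microlocalized in a compact subset of $\Oc_r\cup(\R^{2n}\setminus\Sigma)$. By Lemma \ref{lem-out},
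\[
\nr{\one_{B_r}\Rc(1-\Theta)U(1)\Theta}=O(h).
\]
Each $g_j$ is the image under $\Theta$ of a function of norm at most $\nr{f_h}$. So \eqref{duh} with $T=1$ gives, uniformly in $j$,
\[
\nr{\one_{B_r}\Rc g_j}\leq\nr{g_j}+\nr{\one_{B_r}\Rc g_{j+1}}+Ch.
\]

\step3 Let $J$ be the integer part of $|\ln h|/(C_1+\gamma)$, and let $\delta_0=\gamma/(2C_1+2\gamma)$. We sum the last inequality over $j<J$ and use \eqref{gj}:
\[
\nr{\one_{B_r}\Rc g_0}\leq\sum_{j<J}\nr{g_j}+CM_h(\lambda_h)\nr{g_J}+CJh\leq Ce^{-\gamma T/2}+C_Th^{\delta_0}M_h(\lambda_h).
\]
For any $\delta<\delta_0$ we get $\Delta_h^T\leq Ce^{-\gamma T/2}+o(1)$, and we conclude with \eqref{compare}.
\end{proof}

\subsection{Point sources}

\begin{proof}[Proof of Theorem \ref{th3}]
We indicate the position of the source by an index $y$. It is enough to consider $y$ in a compact set $Y\subset\{V_1<E_0\}$, and we take $R$ such that $Y\subset B_{R/2}$. On $\Sigma_Y=\Sigma\cap\{x\in Y\}$ we have
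\begin{equation}\label{fubini}
d\kappa_y\,dy=(2\pi)^{1-n}|\hat S(\xi)|^2\,d\ell.
\end{equation}

\step1 Let $\Tc(t)$ be the set of $w\in\Sigma$ whose trajectory stays in $\bar B_R$ during the times $[0,t]$. The sets $\phi^{t/2}(\Tc(t))$ decrease to $K_b$, so $\ell(\Tc(t))\to0$. By \eqref{fubini},
\begin{equation}\label{meanm}
\int_Ym_y(t)\,dy\leq C\ell(\Tc(t)).
\end{equation}
This gives \eqref{ESC} for almost every $y$.

\step2 For \eqref{NR}, it suffices to show that the set of $w=(x,\xi)\in\Sigma$ such that $\xi\neq0$ and $\bar x(t,w)=x$ for some $t>0$ has measure zero. At a return we have $|\bar\xi(t,w)|=|\xi|\neq0$. By the implicit function theorem, applied to one coordinate, our set is thus a countable union of sets $\{w:\bar x(t(w),w)=x\}$, where $t(\cdot)$ is smooth on an open subset of $\Sigma$.

At a density point of such a set we can differentiate the equation along $H_p$. This gives $(1+H_pt)\,\bar\xi(t(w),w)=\xi$, so $\bar\xi(t(w),w)=\pm\xi$. With the sign $+$, the point $w$ is periodic and belongs to $K_b$. With the sign $-$, reversibility of the flow gives $\bar\xi(t(w)/2,w)=0$. Then $w$ belongs to the flow-out of $\Sigma\cap\{\xi=0\}$, which has dimension $n<2n-1$. Both sets have measure zero.

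\step3 We turn to (i), so that $\Sigma_Y\cap K=\emptyset$. Fix $b\in C_0^\infty(\R^{2n}\setminus K)$, even in $\xi$ and equal to $1$ near $\Sigma_Y$. Given $\e>0$, choose $a\in C_0^\infty(\{|x|<R\},[0,1])$, even in $\xi$ and equal to $1$ near $K$, such that $\int a^2d\ell\leq\e$ and $\supp a$ does not meet $\phi^t(\Sigma_Y)$ for $0\leq t\leq\tau_0$. We are going to show that $\Op(a)u_h$ is small for most $(y,\lambda)$.

By \eqref{muT} we have $\nr{\Op(a)u_h^0}\to0$ for almost every $y$. Set $\Psi(\lambda)=-\int\theta'(t)e^{it\lambda}U(t)\,dt$, and let $Z_h$ be given by Proposition \ref{prop-poly}. By \eqref{rest} and Proposition \ref{prop-finite}(i), for $\Re\lambda\notin Z_h$,
\[
\Op(a)(u_h-u_h^0)=h^{-1}G(\lambda)S_{h,y}+O(h^\infty),\qquad G(\lambda)=\Op(a)\Psi(\lambda)\Rc(\lambda)\Op(b).
\]
Plancherel's formula in $y$ gives
\begin{equation}\label{HS1}
\int_{\R^n}\nr{h^{-1}G(\lambda)S_{h,y}}^2dy\leq h^{n-1}\Vert\hat S\Vert_\infty^2\nr{G(\lambda)}_{\rm HS}^2.
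\end{equation}
The transpose of $G(\lambda)$ is $\Op(b)\Rc(\lambda)G_1(\lambda)$, where $G_1(\lambda)=\Psi(\lambda)\Op(a)$.

If $\tau_0$ is small and $b_t(x,\xi)$ is compactly supported in $|t|<\tau_0$, $|x|<2R$, the short time trace formula \cite[Chapter 10]{DS} reads
\[
\operatorname{tr}\int\Op(b_t)U_1(t)\,dt=(2\pi h)^{1-n}\Big(\int b_0\,d\ell+o(1)\Big).
\]
Using it in place of Lemma \ref{lem-sp} in the proof of Proposition \ref{prop-finite}(ii), we get
\[
\sup_{|\zeta|\leq2L}\nr{\langle x\rangle^sG_1(\zeta)}_{\rm HS}^2\leq h^{1-n}(C\e+o(1)).
\]
Let $(e_j)$ be an orthonormal basis of $L^2$. We apply \eqref{key} with the symbol $b$ to $f=G_1(\lambda)e_j$, integrate using Lemma \ref{lem-weak}(i), and sum over $j$. With \eqref{HS1} this gives
\[
\int_{[-L,L]\setminus Z_h}\int_Y\nr{h^{-1}G(\alpha+i\beta)S_{h,y}}^2dy\,d\alpha\leq C\e+o(1),
\]
uniformly in $\beta$, with $C$ independent of $a$. By Fatou's lemma this also holds for $\beta=0$.

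On the classical side, \eqref{fubini}, the invariance of $\ell$ and Lemma \ref{lem-radon} with time reversed give $\int_Y\int a^2d\mu_{0,y}\,dy\leq C\e$. Now write $q=q_1+q_2$, where $|q_1|\leq|q|$, $a=1$ near $\supp q_1$, and $q_2$ vanishes near $K$. Theorem \ref{th1}(i) applies to $q_2$ for almost every $y$. For $\lambda\notin Z_h$ we have
\[
|\innp{\Op(q_1)u_h}{u_h}|\leq(\nr q_\infty+o(1))\nr{\Op(a)u_h}^2+O(h^\infty).
\]
Since $\e$ is arbitrary, (i) follows from Chebyshev's inequality.

\step4 Under the assumptions of (ii) we use two known results. The first is that the pressure of the unstable Jacobian is negative, so that $\ell(\Tc(t))=O(e^{-2\gamma t})$ for some $\gamma>0$ (see \cite{BR} and \cite[Appendix B]{DG}). By \eqref{meanm}, the sum $\sum_je^{\gamma j}m_y(j)$ is then finite for almost every $y$, so $m_y(t)=O(e^{-\gamma t})$. The second is that, for $\tilde\chi\in C_0^\infty(\R^n)$ and real $E$ near $E_0$,
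\begin{equation}\label{log}
\nr{\tilde\chi(P_h-E-i0)^{-1}\tilde\chi}\leq Ch^{-1}|\ln h|.
\end{equation}
This is proved in \cite{NZ1,NZ2} under the pressure condition. For $n=2$ it follows from the polynomial bound in a resonance free strip of \cite{Va1,Va2} and the semiclassical maximum principle \cite{Bu2}.

It remains to add $V_2$. By continuity, \eqref{log} holds at $E_0+h\lambda$ when $\Im\lambda>0$ is small enough, depending on $h$. Let $v=\Rc(\lambda)f$ and let $\chi$ be as in \eqref{loc}. Then
\[
(P_h-E_0-h\lambda)\chi v=h\chi f+ih\chi V_2v+[P_h,\chi]v.
\]
By \eqref{power}, \eqref{ext} and elliptic regularity, the right-hand side has norm at most
\[
Ch\big(\Pc_\lambda(f)^{1/2}+\nr f_s+h\nr v_{-s}\big).
\]
With \eqref{loc} and \eqref{log} we get $\nr v_{-s}\leq C|\ln h|\big(\nr v_{-s}^{1/2}\nr f_s^{1/2}+\nr f_s\big)$. Hence $M_h(\lambda)=O(|\ln h|^2)$ for bounded real $\lambda$, and Theorem \ref{th2} applies.
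\end{proof}

\section{Optimality}\label{sec-opt}

\subsection{Necessity of the escape condition}

\begin{proof}[Proof of Theorem \ref{th4}(i)]
Let $a\in C_0^\infty(\R^{2n})$ be real, equal to $1$ near $K$, and supported outside the conormal bundle of $\Gamma$ over $\supp A$. Then $\Op(a)S_h$ is negligible. For real $\lambda\notin Z_h$, the solution $u_h$ is polynomially bounded and \eqref{helm} gives
\[
\innp{\tfrac ih[P_h,\Op(a)]u_h}{u_h}=O(h^\infty).
\]
The symbol of this commutator has an expansion $H_pa+\sum_{k\geq1}h^kr_k$, whose terms all belong to $C_0^\infty(\R^{2n}\setminus K)$. Applying the assumed convergence to finitely many of them, we obtain $\int H_pa\,d\mu_0=0$.

On the other hand, since $V_2=0$, each ray goes to infinity or converges to $K$. Therefore
\[
\int H_pa\,d\mu_0=\int\lim_{t\to+\infty}a(\phi^t(w))\,d\kappa(w)=\lim_{t\to+\infty}m(t).\qedhere
\]
\end{proof}

\subsection{A source at the edge of a well}

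\begin{proof}[Proof of Theorem \ref{th4}(ii)]
Let $W\geq0$ be a smooth function on $\R$ such that $W(x_1)=1-x_1$ for $x_1\leq\frac12$, $W<1$ on $(0,2)$, $W(x_1)=1-(x_1-2)^2$ near $2$, and $W'\leq0$ on $[2,\infty)$. With $x=(x_1,x')$ we set
\[
V_1(x)=\chi_1(x_1)\chi_2(x')\big(W(x_1)+x_2^2+2x_3^2\big),\qquad E_0=2.
\]
Here $\chi_1,\chi_2\geq0$ are smooth and compactly supported, $\chi_1=1$ on $[-2,3]$, $\chi_1'\leq0$ on $[3,\infty)$, and $\chi_2=1$ for $|x'|\leq2$. The source is $S_h(x)=h^{-1}S(x/h)$, where $S\in C_0^\infty(B_{1/2})$ is non-negative and not identically zero. We take $R$ such that $\supp V_1\subset B_R$.

\step{1. Classical trajectories} Consider the ray issued from $(0,\xi)$, where $|\xi|=1$. Until it reaches $x_1=3$ the variables separate, and the energy of the first one is $1+\xi_1^2$. If $\xi_1\neq0$, the ray crosses the barrier top and reaches $x_1=3$ in time $O(1+|\ln|\xi_1||)$. From then on $\bar\xi_1$ is bounded from below by a positive constant, because $\partial_{x_1}V_1\leq0$ for $x_1\geq2$. Hence $m(t)$ decays exponentially. A return to the origin at time $t$ requires $\xi_2\sin(2t)=\xi_3\sin(2\sqrt2t)=0$, so that $\xi_2\xi_3=0$. This proves \eqref{NR}.

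\step{2. Longitudinal modes} Let $\tilde W=W$ on $(-\infty,2]$ and $\tilde W=1+(x_1-2)^2$ on $[2,\infty)$. Let $\varphi_j$ be the real normalized eigenfunctions of $-h^2\partial_{x_1}^2+\tilde W$ whose eigenvalues are of the form $e_j=1-\alpha_jh^{2/3}$ with $1\leq\alpha_j\leq2$. There are $O(h^{-1})$ of them. We have $\tilde W-e_j\geq h^{2/3}/2$ for $x_1\geq2-h^{1/3}/2$. So by Agmon's estimate $\varphi_j=O(h^\infty)$ in $H^2$ outside $[-1,2]$. Moreover, since $\varphi_j$ decays at $-\infty$,
\begin{equation}\label{airy}
\varphi_j(h^{2/3}y)=\varphi_j(0)\frac{\operatorname{Ai}(\alpha_j-y)}{\operatorname{Ai}(\alpha_j)}\quad\text{for }h^{2/3}y\leq\tfrac12.
\end{equation}
We claim that
\begin{equation}\label{sumj}
\sum_j\varphi_j(0)^2\geq ch^{-2/3}.
\end{equation}
Consider the rescaled operators $-\partial_y^2+h^{-2/3}(\tilde W(h^{2/3}y)-1)$. On a given function of $C_0^\infty(\R)$ they agree, for small $h$, with the essentially self-adjoint operator $-\partial_y^2-y$. They therefore converge to it in the strong resolvent sense. Let $g\in C_0^\infty((-1,0))$ be non-negative and not zero. Its spectral measure for the limit operator has density $|\int g(y)\operatorname{Ai}(-e-y)dy|^2$, which is positive for $e\in(-2,-1)$. Hence, for small $h$,
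\[
\sum_j\Big|\int g(y)h^{1/3}\varphi_j(h^{2/3}y)\,dy\Big|^2\geq c.
\]
With \eqref{airy} this gives \eqref{sumj}.

\step{3. Quasimodes} The operator $-h^2\Delta_{x'}+x_2^2+2x_3^2$ has normalized eigenfunctions $\omega_k$ which are products of even Hermite functions, with eigenvalues
\[
\nu_k=h(4k_2+1)+\sqrt2h(4k_3+1),\qquad k_2,k_3\in\mathbb{N}.
\]
The values of Hermite functions at the origin give $\omega_k(0)^2\geq ch^{-1}(1+k_2)^{-1/2}(1+k_3)^{-1/2}$. So $|\omega_k(0)|\geq c$ when $\nu_k\leq2$. In that case, comparing each factor with $\cos(\sqrt2x_i/h)$, we also get $\omega_k(x')/\omega_k(0)\geq\frac14$ for $|x'|\leq h/2$.

Since $\sqrt2$ has bounded partial quotients, the numbers $\sqrt2k_3$ with $0\leq k_3\leq1/(10h)$ are $Ch$-dense modulo $1$. So, given $\lambda\in[-L,L]$ and $j$, we can choose $k=k(j)$ such that
\[
\e_j:=e_j+\nu_{k(j)}-E_0-h\lambda=O(h^2).
\]
Then $\nu_{k(j)}\to1$, so $\omega_{k(j)}=O(h^\infty)$ for $|x'|\geq\frac32$. Let $\chi$ be a smooth cutoff supported in $(-2,3)\times\{|x'|<2\}$ and equal to $1$ near $[-1,2]\times\{|x'|\leq\frac32\}$. The functions $\Phi_j=\chi\cdot(\varphi_j\otimes\omega_{k(j)})$ satisfy
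\begin{equation}\label{quasi}
\nr{(P_h-E_0-h\lambda-\e_j)\Phi_j}=O(h^\infty),\qquad|\innp{S_h}{\Phi_j}|\geq ch^2|\varphi_j(0)|.
\end{equation}

\step{4. Proof of (a)} Pairing \eqref{helm} with $\Phi_j$ gives
\[
ch^2|\varphi_j(0)|\leq Ch^2|\innp{\chi u_h}{\varphi_j\otimes\omega_{k(j)}}|+O(h^\infty)\nr{u_h}_{L^2(B_R)}.
\]
We square, sum over $j$, and use Bessel's inequality and \eqref{sumj}.

\step{5. Proof of (b)} Take $\lambda=0$ and choose $j$ with $|\varphi_j(0)|\geq h$, which is possible by \eqref{sumj}. Let $N'\geq2$, and let $I_h$ be the interval of length $h^{N'}$ centered at $E_0+\e_j$. By \eqref{quasi} we have $\one_{I_h}(P_h)\Phi_j=\Phi_j+O(h^\infty)$, so $\nr{\one_{I_h}(P_h)S_h}\geq ch^3$. The spectrum of $P_h$ is absolutely continuous on $I_h$. By Stone's formula there is thus an energy $E_0+h\lambda_h\in I_h$ such that
\[
\Im\innp{u_h(\lambda_h)}{S_h}\geq ch^{6-N'}.
\]
Let $\tilde\chi\in C_0^\infty(B_{R+2})$ be real and equal to $1$ on $B_{R+1}$. By \eqref{helm} and elliptic regularity,
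\[
2\Im\innp{u_h}{S_h}=|\innp{[P_h,\tilde\chi]u_h}{u_h}|\leq Ch\nr{u_h}^2_{L^2(B_{R+3}\setminus B_R)}.
\]
Since $N'$ is arbitrary, this proves (b).
\end{proof}

\section{Estimate of the solution by the emitted power}\label{sec-power}

\begin{proof}[Proof of Proposition \ref{prop-key}]
In this proof $r=|x|$, $E=E_0+h\Re\lambda$ and $V=V_2+\Im\lambda$. We write $\Pc=\Pc_\lambda(f)=\int V|v|^2$ and
\[
\mathcal{E}=\nr f_s^2+h^2\nr{\one_{\{r\geq R\}}v}_{-s}^2.
\]
The function $v$ belongs to $H^2(\R^n)$ and satisfies
\begin{equation}\label{eqv}
(P_h-E)v=hf+ihVv.
\end{equation}

\step1 Let $\varpi$ be a real function, bounded with its derivatives, supported in $\{r\geq R\}$ and such that $\Delta\varpi=O(r^{-2})$. We multiply \eqref{eqv} by $\varpi\bar v$ and take the real part:
\begin{equation}\label{lagr}
\int\varpi|h\nabla v|^2-\int\varpi(E-V_1)|v|^2=\frac{h^2}2\int(\Delta\varpi)|v|^2+h\Re\int\varpi f\bar v=O(\mathcal{E}).
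\end{equation}

\step2 Let $\chi_0(r)$ be smooth and non-decreasing, equal to $0$ for $r\leq R$ and to $1$ for $r\geq R+1$. We use the Morawetz multiplier
\[
G=\tfrac12(X\cdot hD+hD\cdot X),\qquad X=\vartheta(r)\frac xr,\qquad\vartheta=\chi_0\,(1-r^{1-2s}),
\]
and the weight $\omega=(2s-1)\chi_0r^{-2s}$. Since $1<2s<1+\rho$, we can take $R$ so large that $V_1\leq E_0/4$ for $r\geq R$ and
\[
\min(\vartheta',\vartheta/r)\geq\omega,\qquad|X\cdot\nabla V_1|\leq\tfrac12E_0\,\omega.
\]
We have
\[
\tfrac ih[P_h,G]=2\,hD\cdot(\nabla X)hD-X\cdot\nabla V_1-\tfrac{h^2}2\Delta\divg X.
\]
The eigenvalues of the symmetric matrix $\nabla X$ are $\vartheta'$ and $\vartheta/r$, and $\Delta\divg X=O(r^{-3})$. Let $\mathcal{I}=\int\omega|h\nabla v|^2$. For small $h$, \eqref{lagr} with $\varpi=\omega$ gives
\begin{equation}\label{mass}
\tfrac12E_0\int\omega|v|^2\leq\mathcal{I}+C\mathcal{E}.
\end{equation}
Consequently
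\begin{equation}\label{lower}
\innp{\tfrac ih[P_h,G]v}v\geq\mathcal{I}-C\mathcal{E}.
\end{equation}

\step3 By \eqref{eqv}, the left-hand side of \eqref{lower} equals $2\Im\innp f{Gv}+2\Re\innp{Vv}{Gv}$. We have $G=X\cdot hD-\frac{ih}2\divg X$, so the first term is at most $C\nr f_s\mathcal{I}^{1/2}+C\mathcal{E}$. The divergence does not contribute to the second term, which is thus at most
\[
\int V\vartheta\big(|v|^2+|h\nabla v|^2\big)\leq C\Pc+C\mathcal{E}.
\]
Here we used \eqref{lagr} with $\varpi=V\vartheta$. Hence $\mathcal{I}\leq C(\Pc+\mathcal{E})$, and by \eqref{mass} the same bound holds for $\nr{\one_{\{r\geq R+1\}}v}_{-s}^2$. For small $h$ we can absorb the part of $\mathcal{E}$ which involves $v$ on $\{r\geq R+1\}$. This proves \eqref{ext}.

\step4 Let $\mathcal{U}=\{V_2>0\}\cup\{r>R+1\}$. By \eqref{power} and \eqref{ext}, any $a\in C_0^\infty(\mathcal{U})$ satisfies
\[
\nr{av}^2\leq C\big(\Pc+\nr f_s^2+h^2\nr v^2_{L^2(B_{R+1}\setminus B_R)}\big).
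\]
Every trajectory in $\Sigma\setminus K$ passes over $\mathcal{U}$. Neither $\supp q$ nor the shell $\{R\leq r\leq R+1\}$ meets $K$. By compactness and \eqref{propag}, there is therefore such a function $a$ for which
\[
\nr{\Op(q)v}^2+\nr v^2_{L^2(B_{R+1}\setminus B_R)}\leq C\nr{av}^2+C\nr f^2+O(h^\infty)\nr v_{-s}^2.
\]
We combine the last two inequalities and absorb the term of order $h^2$. This gives \eqref{key}.
\end{proof}

\end{document}
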